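\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\WFR}{\operatorname{WFR}}

\begin{document}

\title[The geodesic distance of the SRNF metric]{The geodesic distance of the square root normal field metric on immersed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

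\begin{abstract}
We determine the geodesic distance and the metric completion of the square root normal field (SRNF) metric on immersions of a compact oriented surface into $\RR^3$.
If the surface has boundary, the distance between regularly homotopic immersions is exactly the $L^2$-distance of their SRNFs.
If it is closed, it is the intrinsic distance in the cone $\{\int q|q|=0\}$, which has codimension three in $L^2$.
The completion is $L^2$ in the first case and this cone in the second.
In particular, the SRNF distance used in shape analysis is bi-Lipschitz equivalent to the geodesic distance, and agrees with it up to a cubic error with a universal constant.
For closed surfaces the infimum need not be attained, and nearly minimizing paths can be forced through surfaces of arbitrarily large diameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

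In \cite{Younes}, Younes used a square root of the derivative to compute an elastic distance between plane curves. Transformations of this kind have since produced several of the explicit distance formulas known in infinite dimensions. Examples are the square root velocity transform for curves \cite{SKJJ}, and the square root of the Jacobian on diffeomorphism groups \cite{Lenells,KLMP}. In each case the transformation is a Riemannian isometry onto a simple subset of $L^2$, and the distance is read off from this subset.

In this article we study the analogous transformation for surfaces, introduced by Jermyn, Kurtek, Klassen and Srivastava \cite{JKKS}. Let $M$ be a compact, connected, oriented surface with a fixed area form $dx$. If $f\colon M\to\RR^3$ is a smooth immersion with unit normal $n$ and area form $J\,dx$, its \emph{square root normal field} is
\[
q(f)=\sqrt J\,n\in L^2(M,\RR^3).
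\]
The pullback of the $L^2$-metric by $q$ is the \emph{SRNF metric}
\[
G_f(\dot f,\dot f)=\int_M\Big(|\dot n|^2+\tfrac14(\dot J/J)^2\Big)J\,dx .
\]
It is a degenerate, reparametrization invariant metric that measures bending and change of area. Its geodesic distance $\dist(f_0,f_1)$ is the infimum of the lengths of smooth paths of immersions from $f_0$ to $f_1$. It is a pseudo-distance on each regular homotopy class.

In applications, $\dist$ is usually replaced by the chordal \emph{SRNF distance} $\|q(f_0)-q(f_1)\|$. The relation between the two has been understood only infinitesimally: the chordal distance is a lower bound, and a first order approximation along smooth deformations of a fixed immersion \cite[Appendix~C]{BCHH}. The difficulty is that, unlike for curves, straight lines usually leave the image of $q$ \cite{SBPLK}. Describing this image is the inversion problem of Laga, Xie, Jermyn and Srivastava \cite{LXJS}, who trace it to a problem of Arnold; see \cite{Neural} for a recent account. Moreover, Klassen and Michor \cite{KM} showed that different shapes can have the same SRNF.

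The chordal distance itself is well understood. Bauer, Hartman and Klassen \cite{BHK,HBK} proved that, modulo reparametrizations, it is the Wasserstein--Fisher--Rao distance between area measures. Using Minkowski's theorem, they also described the closure of the image of $q$ on Lipschitz maps of the sphere. These results do not produce paths of surfaces. To our knowledge, no upper bound for $\dist$ in terms of the SRNFs was known, even when $q(f_0)=q(f_1)$.

\subsection*{Contributions of the article}

We compute $\dist$ for every $M$. Let $\cI$ be a regular homotopy class of immersions, let $f_0,f_1\in\cI$, and put $\Delta=\|q(f_0)-q(f_1)\|$.
\begin{itemize}
\item If $\partial M\ne\emptyset$, then $\dist(f_0,f_1)=\Delta$, and the completion of $\cI$ is $L^2(M,\RR^3)$ (Theorem~\ref{thm:boundary}).
\item If $M$ is closed, then $\dist(f_0,f_1)$ is the intrinsic distance from $q(f_0)$ to $q(f_1)$ in
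\[
\cQ=\Big\{q\in L^2(M,\RR^3):\int_Mq|q|\,dx=0\Big\},
\]
and the completion of $\cI$ is $\cQ$ (Theorem~\ref{thm:closed}).
\end{itemize}
Thus the only constraint that the distance detects is the one imposed by Stokes' theorem. In the closed case it follows that
\[
\Delta\le\dist(f_0,f_1)\le6\Delta,\qquad \dist(f_0,f_1)\le\Delta+\Delta^3/R^2\quad\text{if }\Delta\le R/3,
\]
where $R^2$ is the larger of the two areas. No other geometric quantity enters these bounds. We deduce the corresponding results on shape space in Section~\ref{sec:shape}. In Section~\ref{sec:eversion} we show that the round sphere can be everted along arbitrarily short paths, but only through surfaces whose diameter tends to infinity. Our results identify the $L^2$-closure of $q(\cI)$; we do not describe the image itself.

The proof has two parts. In Section~\ref{sec:lip} we show that the distance does not change if paths may pass through arbitrary Lipschitz maps. This uses a quantitative form of Gromov's convex integration \cite{Gromov}. A surface with boundary can then be cut into small pieces which move independently (Section~\ref{sec:boundary}). For a closed surface this is impossible, and we have to move area between parallel faces of a polyhedron that lie in different planes. Section~\ref{sec:pump} does this with a periodic mechanism of small area and large diameter. It builds on two degeneracies observed in \cite{KM}: area preserving motions inside a plane, and the stretching of cylinders.

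\section{From immersions to Lipschitz maps}\label{sec:lip}

In this section we extend the length functional to Lipschitz maps, collect some deformations of small length, and prove that the extension does not decrease distances.

\subsection{The length of a path of Lipschitz maps}

Nothing depends on the choice of $dx$, so we fix an embedding $\iota\colon M\to\RR^m$ and use the induced metric. In a positive orthonormal frame, the differential of a map $M\to\RR^3$ is a $3\times2$ matrix $P$. Let $N=N(P)$ be the cross product of its columns, and let $\dot N$ be the derivative of $N$ in a direction $\dot P$. Put
\[
\Phi(N)=N/|N|^{1/2},\qquad e(P,\dot P)=|D\Phi(N)\dot N|^2,
\]
both being $0$ if $N=0$. For $N\ne0$ we have $\frac14|\dot N|^2/|N|\le e\le|\dot N|^2/|N|$. For a Lipschitz map $h$ we write $N(h)=N(dh)$ and $q(h)=\Phi(N(h))$.

A \emph{path} is a continuous, piecewise smooth curve $h_t$ in the Banach space of Lipschitz maps $M\to\RR^3$. It is \emph{supported in} $U$ if it is independent of $t$ outside a compact subset of $U$. Its length is
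\[
L(h)=\int\Big(\int_Me(dh_t,\partial_tdh_t)\,dx\Big)^{1/2}dt,
\]
and $\delta(h,h')$ denotes the infimum of the lengths of paths from $h$ to $h'$. When $L(h)$ is finite, it is the length of the curve $q(h_t)$ in $L^2$. Hence $\|q(h)-q(h')\|\le\delta(h,h')$.

We use the following facts without comment. Lengths are invariant under precomposition with a fixed orientation preserving diffeomorphism. The area of $h$ is $\|q(h)\|^2$. If $S$ is a positive multiple of a rotation, then $q(Sh)=Sq(h)$. Finally, $N(h)=0$ almost everywhere on any set that $h$ maps into finitely many rectifiable curves.

\subsection{Random perturbations}

The function $e$ is singular on the matrices of rank less than two. These have codimension two, so the singularity disappears on average. Let $Z$ be a standard Gaussian $3\times2$ matrix and let $s_1\ge s_2$ be the singular values of $P$. For $\sigma>0$ and $k\ge0$,
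\begin{equation}\label{eq:gauss}
\EE\,\frac{(1+|Z|)^k}{|N(P+\sigma Z)|}\le\frac{C_k}{(s_1+\sigma)(s_2+\sigma)} .
\end{equation}
Indeed, the numerator is absorbed by doubling $\sigma$, and we may assume $P=(s_1e_1,s_2e_2)$. Write $P+\sigma Z=(a,b)$. A standard Gaussian vector $g$ in the plane satisfies $\EE|w+\sigma g|^{-1}\le C/(|w|+\sigma)$. So the expectation of $|a\times b|^{-1}$ for fixed $a$ is at most
\[
\frac{C}{\sigma|a|+s_2|a\times e_2|}\le\frac{C}{(s_2+\sigma)|a\times e_2|},
\]
and a second application of the planar bound gives \eqref{eq:gauss}.

It follows that $e_\sigma(P,\dot P)=\EE\,e(P+\sigma Z,\dot P)$ is a continuous function with
\begin{equation}\label{eq:esigma}
e_\sigma(P,\dot P)\le C\,\frac{|\dot N|^2+\sigma^2|\dot P|^2}{(s_1+\sigma)(s_2+\sigma)} .
\end{equation}
We also note that $e(P\Sigma,\dot P\Sigma)=|\det\Sigma|\,e(P,\dot P)$ for $2\times2$ matrices $\Sigma$.

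\begin{lem}\label{lem:cont}
Let $h_k$ be uniformly Lipschitz maps that agree with $h$ outside a fixed compact subset of an open set $U$. Then $h$ is joined to $h_k$ by a path of finite length supported in $U$. If $dh_k\to dh$ in measure, the lengths can be taken to tend to zero.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(U)$ equal $1$ near the compact set. Let $Y$ be a standard Gaussian $3\times m$ matrix and $w=\chi Y\iota$. For $0<\sigma<1$, consider the polygonal path through $h$, $h+\sigma w$, $h_k+\sigma w$ and $h_k$.

At each point, $dw$ has the law of $Z\Sigma$ for a bounded matrix $\Sigma$. If $\Sigma$ is invertible, $P$ is bounded and $0<s<1$, then \eqref{eq:gauss} gives
\[
\EE\,e(P+sZ\Sigma,Z\Sigma)\le C|\det\Sigma|\,\frac{|P\Sigma^{-1}|+s}{s}\le\frac Cs .
\]
By Fatou's lemma the last bound holds for singular $\Sigma$ too. So the first and last segments have expected length $O(\sqrt\sigma)$. By \eqref{eq:esigma}, the middle one has expected length at most $C_\sigma\|dh_k-dh\|$. Let $k\to\infty$ and then $\sigma\to0$.
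\end{proof}

All triangulations of $M$ below are iterated midpoint subdivisions of one smooth triangulation. We denote by $\cS_\eta$ a linear mollification operator at scale $\eta$.

\begin{lem}\label{lem:PL}
Let $h_t$ be a path of finite length. There are uniformly Lipschitz paths $h^k_t$, each affine and nondegenerate on all triangles of some triangulation at all times, such that
\[
\limsup_kL(h^k)\le L(h),\qquad\sup_t|dh^k_t-dh_t|\to0\ \text{ in measure}.
\]
If $h_t$ is smooth for some $t$, then $dh_t^k\to dh_t$ uniformly for this $t$.
\end{lem}

\begin{proof}
Write $(P,\dot P)=(dh_t,\partial_tdh_t)$. For almost every $(t,x)$, we have $\dot N=0$ if $N=0$, and $\dot P=0$ if $P=0$. Hence \eqref{eq:esigma} gives $e_\sigma\le C(e+|\dot P|^2)$, and $e_\sigma\to0$ almost everywhere on $\{N=0\}$ as $\sigma\to0$. Where $N\neq0$ we have $e_\sigma\to e$, since by \eqref{eq:gauss} the event $|Z|>\sigma^{-1/2}$ contributes $o(1)$. By dominated convergence,
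\[
\int\Big(\int_Me_\sigma\,dx\Big)^{1/2}dt\longrightarrow L(h).
\]

Let $I_k$ be $\cS_{1/k}$ followed by affine interpolation on a sufficiently fine triangulation. Then $dI_kw\to dw$ boundedly and in measure for Lipschitz $w$, and uniformly for smooth $w$. Consider the random path $I_k(h_t+\sigma Y\iota)$. The differential of $YI_k\iota$ has the law of $Z\Sigma_k$, with $\Sigma_k$ tending uniformly to the identity. By Jensen's inequality and the continuity of $e_\sigma$, the expected length is at most $L(h)+\eps$ if $\sigma$ is small and then $k$ is large. Almost surely the path is nondegenerate on every triangle at all times, because degeneracy has codimension two.

Choose $R$ with $\mathbb P(|Y|\le R)\ge1-\eps$, and then $\sigma<\eps/R$. Some $Y$ with $|Y|\le R$ gives a nondegenerate path of length at most $(L(h)+\eps)/(1-\eps)$. Now let $\eps\to0$. The convergence of the supremum over $t$ follows by integrating $|\partial_tdh^k_t-\partial_tdh_t|$ in time.
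\end{proof}

\subsection{Two deformations of small length}

The first lemma says that homotopies inside a graph are free. The second says that a disc of small area with a small boundary curve can be replaced cheaply.

\begin{lem}\label{lem:thin}
Let $\Omega\subset M$ be the complement of finitely many open, piecewise smooth discs with disjoint closures in the interior of $M$. Let $\Gamma$ be the union of their boundaries. Let $G$ be a finite simplicial graph and let $p\colon G\to\RR^3$ be affine on edges. Suppose that the Lipschitz maps $h,h'$ agree off $\Omega$, and equal $p\circ u$ and $p\circ u'$ on $\Omega$, where $u,u'\colon\Omega\to G$ are Lipschitz and homotopic relative to $\Gamma$. Then $\delta(h,h')=0$. The paths can be supported in any open set containing $\Gamma$ and the support of the homotopy.
\end{lem}

\begin{proof}
We may take the homotopy Lipschitz. By Lemma~\ref{lem:cont} we may precompose with a map collapsing a thin collar onto $\Gamma$, so that the homotopy is stationary near $\Gamma$. Give the edges of $G$ length one. Subdividing the homotopy, we may assume that $u$ and $u'$ are at distance less than $1/3$.

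Let $\pi\colon G\to G$ collapse the outer thirds of each edge to the vertices. Then $\pi u'(x)$ shares a closed edge with $u(x)$, and also with $u'(x)$. Let $\chi$ be a cutoff function that vanishes near $\Gamma$ and equals $1$ where $u\ne u'$. The paths
\[
h+s\chi(p\pi u'-h),\qquad h'+s\chi(p\pi u'-h'),\qquad0\le s\le1,
\]
have the same endpoint. They map $\Omega$ into $p(G)$, so they have length zero.
\end{proof}

\begin{lem}\label{lem:disc}
Let $h,h'$ agree outside a bi-Lipschitz disc $B$, and let the curve $h|_{\partial B}$ have length $\ell$ and diameter $d$. For every $\eps>0$ there is a path from $h$ to $h'$, supported arbitrarily near $B$, of length at most
\[
C\big(\area(h|_B)+\area(h'|_B)+\ell d\big)^{1/2}+\eps,
\]
where $C$ is universal.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cont} we may insert the same collar in both maps, on which they equal the boundary curve $\beta(\theta)$, independently of the collar coordinate $r\in[0,1]$. Take the origin on this curve. Scale the inner disc by a factor $\lambda$ decreasing from $1$ to $0$, and use $(\lambda+(1-\lambda)r)\beta(\theta)$ on the collar. This deforms $h$ and $h'$ to the same map. The inner disc contributes the square root of its area to the length. On the collar, $N=\pm(1-\lambda)(\lambda+(1-\lambda)r)\,\beta\times\beta'$ in these coordinates. So the speed there is at most $C(\ell d)^{1/2}(\lambda(1-\lambda))^{-1/2}$, which is integrable.
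\end{proof}

\subsection{Removing the immersion constraint}

We can now state the main result of this section.

\begin{thm}\label{thm:relax}
If $f_0,f_1\in\cI$, then $\dist(f_0,f_1)=\delta(f_0,f_1)$. Moreover, $q(h)$ lies in the $L^2$-closure of $q(\cI)$ for every Lipschitz map $h$.
\end{thm}

The proof uses the Smale--Hirsch theorem with pointwise bounds on the time derivative. We obtain these by following the convex integration proof \cite{Gromov}. A different quantitative version appears in \cite{Guth}.

\begin{lem}\label{lem:ci}
Let $h_t\colon M\to\RR^3$ be a smooth family of maps, and let $A_t\colon TM\to\RR^3$ be a smooth family of fiberwise injective linear maps, with $t$ in a compact interval. There is a smooth family of immersions $g_t$ with the following properties.
\begin{enumerate}
\item $g_t(x)=h_t(x)$ wherever $A_t(x)=dh_t(x)$.
\item At every $(t,x)$ where $|dh|$, $|\partial_tdh|$, $|A|$, $|\partial_tA|$ and $|N(A)|^{-1}$ are at most $K$, we have $|dg|+|\partial_tq(g)|\le C(K)$.
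\end{enumerate}
The function $C(K)$ depends only on $M$.
\end{lem}

\begin{proof}
We first construct a smooth family of $2\pi$-periodic loops $\gamma(v,\cdot)$ in $\CC\setminus\{0\}$, for $v\in\CC$, with mean $1+v$ and with $\gamma(0,\cdot)\equiv1$. Take
\[
\gamma(v,s)=r(v,s)\,e^{i(\theta(v)+\beta(v)\sin s)},\qquad r>0.
\]
Here $\theta$ and $\beta$ are smooth, $\theta=\arg(1+v)$ for $|v|\le\frac12$, $0\le\beta\le2$, $\beta(0)=0$, and $\beta=2$ for $|v|\ge\frac14$. The mean of $e^{i\beta\sin s}$ is positive for $0\le\beta\le2$. So for $|v|<\frac12$ there is a solution $r$ independent of $s$. For $|v|>\frac14$ the directions cover an arc longer than $\pi$, so smooth solutions exist locally in $v$. The condition on $r$ is convex, and a partition of unity finishes the construction.

Fix finitely many functions $\ell_j$ and vector fields $X_j$ with $\sum_jd\ell_j\otimes X_j=\mathrm{id}$ and $d\ell_j\ne0$ on the support of $X_j$. Then $dh-A=\sum_jv_j\,d\ell_j$ with $v_j=(dh-A)X_j$. We remove these terms one at a time.

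Consider a term $v\,d\ell$. Where $d\ell\neq0$, fix a frame $\xi_1,\xi_2$ with $d\ell(\xi_1)=1$ and $d\ell(\xi_2)=0$. Identify $\RR^3$ with $\CC\times\RR$ using the basis $A\xi_1$, $A\xi_1\times A\xi_2$, $A\xi_2$, and write $v=(v',v'')$. The loop $w(s)=(\gamma(v',s)-1,v'')$ has mean $v$ and vanishes where $v=0$. Moreover, $A+w(s)\,d\ell$ is injective for all $s$. Put
\[
h'=h+\frac1k\int_0^{k\ell}(w(s)-v)\,ds,\qquad A'=A+v\,d\ell+d(h'-h).
\]
Then $dh'-A'=dh-A-v\,d\ell$ and $A'=A+w(k\ell)\,d\ell+O(1/k)$. Since $\ell$ does not depend on $t$, the time derivative of the error is also $O(1/k)$. For large $k$, the map $A'$ is therefore injective, and $|A'|$, $|\partial_tA'|$, $|N(A')|^{-1}$ are bounded pointwise in terms of $K$. After the last step $A'=dh'$, and we take $g=h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Clearly $\delta\le\dist$. Fix a regular homotopy $F_t$ from $f_0$ to $f_1$. Call a path from $f_0$ to $f_1$ \emph{tame} if it is a smooth family of immersions on each closed triangle of some triangulation. By Lemma~\ref{lem:PL}, after adding two short linear segments and reparametrizing time, there is a tame path of length less than $\delta(f_0,f_1)+\eps$.

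The injective $3\times2$ matrices form a space homotopy equivalent to $SO(3)$, with fundamental group $\mathbb Z/2$. If $dh_t(x)$ is injective for all $t$, call $x$ \emph{even} when this curve is homotopic to $dF_t(x)$ with fixed endpoints, and \emph{odd} otherwise. For a tame path, the parity is constant on each triangle.

\emph{Step 1: making the odd set small.}
Let $i\colon D\to\RR^2\subset\RR^3$ be the inclusion of the unit disc, and let $B$ be the concentric open disc of radius $r$. Choose a smooth map $\kappa\colon D\to\RR^2$, equal to $i$ outside a compact subset of $B$, whose restriction to a neighborhood of the horizontal diameter is an area preserving immersion with one curl. By Lemma~\ref{lem:cont} and scaling, there is a path $\kappa_s$ from $i$ to $\kappa$, supported in $B$, of length $O(r)$.

Choose an embedded annulus in $D$ that crosses $B$ once, inside this neighborhood of the diameter, and covers all but $O(r^2)$ of the area of $D$. Let $\psi_s$ be an area preserving flow, supported in the annulus, which in unit time takes all points of $D$ outside a set of area $O(r^2)$ exactly once around it. Concatenate
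\[
\kappa_s,\qquad\kappa\circ\psi_s,\qquad\kappa_{1-s}\circ\psi_1,\qquad i\circ\psi_{1-s}.
\]
This is a loop at $i$ of length $O(r)$, since the second and fourth parts have length zero. Let $x\notin\overline B$ be a point that goes around once. Its differentials are injective throughout. The two contributions of $d\psi_s(x)$ to their homotopy class cancel. What remains is the class of $d\kappa$ along the orbit of $x$, which is one full rotation. So the loop changes the parity of $x$.

Stop the tame path at a time when it is affine on triangles. Fill the images of the odd triangles, up to small measure, with round discs that are disjoint in each triangle, and run this loop in all of them at once. The added length is $O(r)$, and the new path is even outside a set of small measure. Apply Lemma~\ref{lem:PL} again. Since parity is stable under perturbations that are small uniformly in $t$, we obtain a tame path $h_t$, $t\in[0,1]$, with $L(h)<\delta(f_0,f_1)+2\eps$, whose odd set has measure less than $\eps^2$.

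\emph{Step 2: smoothing.}
Put $h_t=f_1$ for $t\in[1,2]$, and parametrize $F$ by $[0,2]$. On each triangle $T$, let $A^T_t=dh_t$, except that on odd triangles we use $R_t\,df_1$ for $t\in[1,2]$. Here $R_t$ is a fixed noncontractible loop in $SO(3)$, and all concatenations are smooth in $t$. Over each $T$ there is now a smooth homotopy $A^{T,s}$ of injective families from $A^T$ to $dF$, fixed at $t=0,2$.

Let $U_\eta$ be the $\eta$-neighborhood of the edges. Let $\chi$ be a cutoff function supported in $U_\eta$, equal to $1$ near the edges, with $|d\chi|\le C/\eta$. Apply Lemma~\ref{lem:ci} to the smooth data
\[
h+\chi\,(\cS_\eta-1)(h-F),\qquad A^{T,\chi(x)}_t(x).
\]
They satisfy the bounds of the lemma with some $K$ independent of $\eta$. For $t\ge1$ and $x\notin U_\eta$, they satisfy them with some $K_1$ depending only on $f_1$. We obtain a regular homotopy $g$ from $f_0$ to $f_1$. Outside $U_\eta$ it equals $h$, except on the odd set for $t\ge1$. Hence
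\[
L(g)\le L(h)+2C(K)|U_\eta|^{1/2}+C(K_1)\,\eps .
\]
Letting $\eta\to0$ and then $\eps\to0$ proves $\dist\le\delta$.

\emph{Step 3: density.}
By Lemma~\ref{lem:PL} for a constant path, we may assume that $h$ is affine and nondegenerate on triangles. Over each triangle choose a homotopy $A^T_t$ of injective maps from $df_0$ to $dh$. Apply Lemma~\ref{lem:ci} to $A^T_{t(1-\chi)}$ and the linear path from $f_0$ to $h+\chi(\cS_\eta-1)h$. Then $g_1\in\cI$ equals $h$ outside $U_\eta$, and $dg_1$ is bounded independently of $\eta$. So $q(g_1)\to q(h)$.
\end{proof}

\section{The case with boundary}\label{sec:boundary}

In this section we introduce a class of polyhedral maps, used in the rest of the article, and compute the distance when $\partial M\neq\emptyset$.

\subsection{Tiled maps}

A \emph{tiling} of a compact oriented surface consists of the following data.
\begin{itemize}
\item Finitely many disjoint \emph{tiles} $T_j$ in the interior. Each is parametrized by an orientation preserving smooth embedding of the standard triangle or square.
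\item A finite simplicial graph $G$ and a Lipschitz map $u\colon\Omega\to G$, where $\Omega$ is the complement of the open tiles. Each side of a tile is mapped affinely onto an edge.
\end{itemize}
A \emph{tiled map} $h$ is affine on each tile and equals $p\circ u$ on $\Omega$, where $p\colon G\to\RR^3$ is affine on edges. Tiles and edges may have degenerate images. The \emph{vector area} of a tile is $a_j=\int_{T_j}N(h)\,dx$, and
\begin{equation}\label{eq:tiled}
q(h)=\sum_j\Phi(a_j)\,w_j .
\end{equation}
Here $w_j\ge0$ is supported in $T_j$, has norm one, and depends only on the tiling.

A decomposition of a surface into triangles and squares gives a tiling. As tiles we take the faces, shrunk about their centers. Let $c$ expand each tile onto its face and project the rest radially to the edges, and put $u=c|_\Omega$.

If $\hat f$ is the affine interpolant of a smooth map $f$ on a triangulation of $M$, we call $\hat f\circ c$ a \emph{tiled approximation} of $f$. We call the tiling \emph{fine} if the mesh is small and the shrinking factor is close to $1$. By Lemma~\ref{lem:cont}, tiled approximations converge to $f$ with respect to $\delta$ as the tiling becomes fine.

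\subsection{An isometry into Hilbert space}

As usual, the completion of a pseudo-metric space is taken after identifying points at distance zero.

\begin{thm}\label{thm:boundary}
Let $\partial M\ne\emptyset$. Then
\[
\dist(f_0,f_1)=\|q(f_0)-q(f_1)\|\qquad\text{for all }f_0,f_1\in\cI,
\]
and $q$ identifies the completion of $\cI$ with $L^2(M,\RR^3)$.
\end{thm}

\begin{proof}
Let $h_0,h_1$ be tiled approximations of $f_0,f_1$ for a fine tiling. By Theorem~\ref{thm:relax} it suffices to prove $\delta(h_0,h_1)\le\|q(h_0)-q(h_1)\|$.

The surface $\Omega$ is connected and contains $\partial M$. Collapsing it from $\partial M$ gives a piecewise linear strong deformation retraction onto a graph containing the boundaries of all tiles. Let $r\colon M\to M$ be the retraction, extended by the identity on the tiles. Lemma~\ref{lem:thin} gives $\delta(h_k,h_k\circ r)=0$ for $k=0,1$. For any path $g_t$ from $h_0$ to $h_1$, only the tiles contribute to the length of $g_t\circ r$. Moreover, $g_t$ can be prescribed independently on each tile and then extended to $M$.

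On $T_j$, first apply rotations and dilations that move $\Phi(a_j)$ from its initial to its final value along a straight line. If the line meets $0$, make an arbitrarily short detour. The resulting affine map has the same vector area as $h_1|_{T_j}$, so the two differ by a translation and an element of $SL_2(\RR)$. They are therefore joined at length zero. By \eqref{eq:tiled}, this proves the distance formula.

The maps $g\circ r$ with $g$ affine on tiles realize every field $\sum_jb_jw_j$, $b_j\in\RR^3$. As the tiling varies these fields are dense in $L^2$, and so is $q(\cI)$, by Theorem~\ref{thm:relax}.
\end{proof}

\section{The closed case}

In this section $M$ is closed. We state the distance formula, develop the tools that move area from one face of a polyhedron to another, and then give the proof and its consequences.

\subsection{An isometry into a cone}

By Stokes' theorem $\int_MN(f)\,dx=0$, so $q(\cI)$ lies in the cone $\cQ=\cF^{-1}(0)$, where $\cF(q)=\int_Mq|q|\,dx$. Let $d_\cQ$ be the infimum of the $L^2$-lengths of curves in $\cQ$ joining two points.

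\begin{thm}\label{thm:closed}
Let $M$ be closed. Then
\[
\dist(f_0,f_1)=d_\cQ\big(q(f_0),q(f_1)\big)\qquad\text{for all }f_0,f_1\in\cI,
\]
and $q$ identifies the completion of $\cI$ with $(\cQ,d_\cQ)$.
\end{thm}

\begin{rem}
In a Hilbert space, curves whose length approaches the distance between their endpoints converge to the segment. Since $\cQ$ is closed, the geodesic and chordal distances agree if and only if the segment from $q(f_0)$ to $q(f_1)$ lies in $\cQ$.
\end{rem}

The estimates stated in the introduction follow from the theorem and the next lemma.

\begin{lem}\label{lem:cone}
Let $q_0,q_1\in\cQ$, $\Delta=\|q_0-q_1\|$ and $R=\max_k\|q_k\|>0$. Then $d_\cQ(q_0,q_1)\le6\Delta$. If $\Delta\le R/3$, then $d_\cQ(q_0,q_1)\le\Delta+\Delta^3/R^2$. The same holds with $M$ replaced by a finite set with counting measure.
\end{lem}

\begin{proof}
If $\Delta>R/3$, the two rays through $0$ have total length at most $2R<6\Delta$. So assume $\Delta\le R/3$ and $\|q_1\|=R$.

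The derivative of $b\mapsto b|b|$ on $\RR^3$ is $|b|I+b\otimes b/|b|$, which is $2$-Lipschitz. Hence $\cF$ is $C^{1,1}$ and $\|D\cF(q)^*\xi\|\ge\|q\||\xi|$. For $q\in\cQ$ and $w=q_1-q$, Taylor's formula gives $|D\cF(q)w|\le\|w\|^2$. So the component of $w$ normal to $\cQ$ has norm at most $\|w\|^2/\|q\|$.

Starting at $q_0$, follow the tangential component of $w$ at unit speed. Then $\|q\|\ge2R/3$, and $s=\|w\|$ decreases at rate at least $(1-\frac94s^2/R^2)^{1/2}$. We reach $q_1$ after length at most $\int_0^\Delta(1+\frac94s^2/R^2)\,ds\le\Delta+\Delta^3/R^2$.
\end{proof}

\subsection{Moving area within a plane}

Let $D$ be a closed disc. A \emph{motion} is a family $h_t$ of tiled maps, for a fixed tiling, whose vertices $p_t$ are real analytic on a compact time interval. If $a(t)$ is analytic, then $\Phi(a(t))$ is absolutely continuous. So motions have finite length.

We will need to follow a motion of $D$ only near $\partial D$, and only up to a final reparametrization. We say that a path $h_t$, $t\in[t_0,t_1]$, has \emph{cost at most $c$} if for every $\eps>0$ there is a path $g_s$ of length at most $c+\eps$ such that
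\begin{itemize}
\item $g$ starts at $h_{t_0}$ and ends at $h_{t_1}\circ\psi$, where $\psi$ is a diffeomorphism equal to the identity near $\partial D$;
\item $g_s=h_{\tau(s)}$ near $\partial D$, where $\tau$ runs from $t_0$ to $t_1$ at unit speed with finitely many pauses.
\end{itemize}
Cost is at most length, and it is subadditive under concatenation. By Lemma~\ref{lem:thin}, the cost of a motion is unchanged by homotopies of $u$ that fix the boundaries of the tiles and a neighborhood of $\partial D$. We use such homotopies freely.

A \emph{contact} is an embedded arc in $\Omega$ that joins corners of two tiles, meets no tile elsewhere, and is mapped by $u$ into a subgraph that every $p_t$ sends to a point. We also require that the two vector areas be nonzero and have the same direction for all but finitely many $t$. A family of pairwise disjoint contacts groups the tiles into \emph{clusters}, the components of the contact graph. The vector area $a_\Lambda$ of a cluster $\Lambda$ is the sum of those of its tiles.

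\begin{lem}\label{lem:contact}
A motion with a family of disjoint contacts has cost at most
\[
\sum_\Lambda\int\Big|\frac d{dt}\Phi(a_\Lambda)\Big|\,dt .
\]
\end{lem}

\begin{proof}
On finitely many arbitrarily short time intervals we can follow the motion itself. So we may assume that the length of each edge, and the area of each tile, vanishes either always or never.

\emph{Opening the contacts.}
Consider a contact between $T$ and $T'$. It is mapped to a point $o(t)$, and both tiles are mapped into the plane $o(t)+n(t)^\perp$, where $n(t)$ is their unit normal. For small $\eta$, enclose the contact in a piecewise smooth disc $B$ lying within distance $O(\eta)$ of it, with boundary of bounded length. Choose $B$ to meet $T$ and $T'$ in corner triangles that are copies of fixed ones, scaled by $\eta$.

Choose a smooth family of orientation preserving immersions $\sigma_t$ of a thin rectangle into $n(t)^\perp$ as follows. Near the two ends of the rectangle, $\sigma_t$ equals $h_t|_T-o(t)$ and $h_t|_{T'}-o(t)$, in fixed affine coordinates at the midpoints of the bases of the unscaled corner triangles. Such a family is obtained by thickening a family of immersed arcs, since an immersed plane arc can follow any motion of its end germs.

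Embed the rectangle in $B$, from the base of one corner triangle to the base of the other, using the rescaled coordinates at its ends. Replace $h_t$ on it by $o(t)+\eta\sigma_t$. The new map is a smooth planar immersion across the two ends. The rest of $B$ consists of two discs. Fill each with the cone over its boundary curve, with apex $o(t)+\eta\nu(t)$. Here $\nu(t)$ is $n(t)$ plus a small generic constant vector, so that it is transverse to the plane and never parallel to a nonzero edge.

If $\beta_t$ is one of these boundary curves, then in polar coordinates on the cone
\[
N=\pm r\,\beta_t'\times(\beta_t-o-\eta\nu).
\]
On each part of the curve, $\beta_t-o$ is either $\eta$ times a fixed smooth family of regular curves in $n^\perp$, or a time independent scalar function times an edge vector. In both cases $|\partial_tN|\le C|N|$ and $|N|\le C\eta|\beta_t'|$. So the cones contribute $O(\sqrt\eta)$ to the length. By Lemma~\ref{lem:disc}, making the replacement at the initial time and undoing it at the final time also takes length $O(\sqrt\eta)$.

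\emph{Redistributing the area.}
Each cluster with more than one tile now gives a connected open set $W$, formed by the truncated tiles and the rectangles. On $W$ the new map is a smooth immersion with normal $n(t)$. Its area density $J_t$ has bounded logarithmic time derivative, and its total area $m(t)$ equals $|a_\Lambda(t)|+O(\eta^2)$ in $C^1$.

We use Moser's method \cite{Moser}. Take $\chi\in C_c^\infty(W)$ with $0\le\chi\le1$, and put $\lambda(t)=\int\chi\dot J/\int\chi J$. Since $W$ is connected, there is a smooth family of compactly supported vector fields on $W$ with
\[
\operatorname{div}(J_tX_t)=\chi(\lambda J_t-\dot J_t).
\]
Precompose with the flow $\psi_t$ of $X_t$. The normal remains $n(t)$, and the logarithmic derivative of the area density becomes $(\chi\lambda+(1-\chi)\dot J/J)\circ\psi_t$. As $\chi\uparrow1$, the squared speed on $W$ tends uniformly to
\[
m|\dot n|^2+\frac{\dot m^2}{4m}=\Big|\frac d{dt}\Phi(mn)\Big|^2 .
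\]
For a cluster of one tile the speed is already $|\frac d{dt}\Phi(a_\Lambda)|$, by \eqref{eq:tiled}. Letting $\eta\to0$ proves the lemma.
\end{proof}

The final reparametrization will be removed by the next lemma. It rests on the square root map for densities \cite{KLMP}.

\begin{lem}\label{lem:reparam}
Let $h$ be a tiled map of $D$ with a single tile, which is nondegenerate. Let $\psi$ be a diffeomorphism equal to the identity near $\partial D$. For every $\eps>0$, the maps $h$ and $h\circ\psi$ are joined by a path supported in the interior of $D$, of length at most $\frac\pi2\|q(h)-q(h\circ\psi)\|+\eps$.
\end{lem}

\begin{proof}
Identify the interior of $D$ with $\RR^2$ so that the tile $T$ is standard. Let $r$ be the nearest point projection onto $T$. By Lemma~\ref{lem:thin} we may assume $h=h|_T\circ r$ on a large disc. The map $r$ is the gradient of a convex function. Mollifying it and adding a small multiple of the identity therefore gives an orientation preserving diffeomorphism. By Lemma~\ref{lem:cont} we may thus assume that $h$ is a smooth planar immersion on an open disc $E$ containing the support of $\psi$.

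Let $J_0,J_1$ be the area densities of $h$ and $h\circ\psi$ on $E$. By Smale's theorem \cite{SmaleDiff}, $\psi$ is isotopic to the identity with compact support in $E$. By Moser's theorem with parameters \cite{Moser}, we can correct this isotopy, keeping its endpoints, to one whose composition with $h$ has density $J_0\cos^2\theta+J_1\sin^2\theta$ at time $\theta\in[0,\frac\pi2]$. The normal is constant, and by Cauchy--Schwarz
\[
\Big|\partial_\theta\sqrt{J_0\cos^2\theta+J_1\sin^2\theta}\Big|\le\big|\sqrt{J_1}-\sqrt{J_0}\big|.\qedhere
\]
\end{proof}

\subsection{Moving area between parallel planes}\label{sec:pump}

The main step of the proof is that parallel tiles can exchange area for free, even when they lie in different planes.

\begin{prop}\label{prop:pump}
Consider a motion of $D$ in which the tiles have vector areas $m_j(t)e_3$, with $m_j\ge0$ and $\sum_jm_j$ constant. Then its cost is zero.
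\end{prop}

We will attach auxiliary polyhedra of two kinds. The \emph{box} $(b_1,b_2,b_3)$ is the image of the boundary of the unit cube under the linear map with these columns, up to translation. Its faces at the beginning and at the end of $b_1$ have vector areas $-b_2\times b_3$ and $b_2\times b_3$, and cyclically. A \emph{pillow} is a doubled parallelogram; its two faces have opposite vector areas. Both are tiled spheres.

They are attached by \emph{splicing}. Let $\gamma\subset\Omega$ be a curve that runs along an edge, or rests at a vertex. Let $\gamma'$ be a curve of the same kind in a tiled sphere, with the same edge vector. After homotopies, these parts of $\gamma$ and $\gamma'$ are the center lines of thin rectangles on which the maps to the graphs depend only on the lengthwise coordinate. Remove both rectangles. Glue their boundaries by the orientation reversing map that preserves this coordinate, and identify the two edges or vertices. The result is a connected sum with a sphere. We identify it with the old surface by a diffeomorphism that is the identity away from the rectangle.

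Splicing reconnects the curves. Suppose that $\gamma'$ runs along one edge of a box from a face $F^-$ to the opposite face $F^+$, or joins the two faces of a pillow at a corner. Then $\gamma$ is cut into two arcs. The first leads from the start of $\gamma$ to $F^-$, and the second from $F^+$ to the end of $\gamma$. The passage along the spliced edge has disappeared from both.

\begin{proof}[Proof of Proposition~\ref{prop:pump}]
Let $T_1,\dots,T_k$ be the tiles with $m_j\not\equiv0$, and put $\mu_j=m_1+\dots+m_j$. Choose pairwise disjoint arcs $\gamma_j\subset\Omega$, away from $\partial D$, from a corner of $T_j$ to a corner of $T_{j+1}$. After a homotopy of $u$, each $\gamma_j$ runs along a sequence of edges and rests at the vertices between them.

We install a \emph{pump} at each passage along an edge whose vector $v=v(t)$ is not identically zero. The number of pumps is fixed from now on. Rotate $e_1,e_2$ about $e_3$ so that none of the vectors $e_2\times v$ and $v\times e_1$ vanishes identically. Let $0<\rho<\alpha<1$. Constants below are independent of $\rho$ and $\alpha$.

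\emph{Step 1: the pump.}
A pump has two parameters,
\[
y\in[\rho,\sqrt3\rho],\qquad z\in[0,1],\qquad\text{and we put}\quad\zeta=\frac{y(2\rho-yz)}{\alpha}>0.
\]
Let the edge run from $o$ to $o+v$. First splice in the doubled degenerate triangle with vertices $o$, $o+zv$, $o+v$, taking for $\gamma'$ the circle along its three edges. This adds two tiles of area zero, and makes $\gamma_j$ run along two edges $zv$ and $(1-z)v$. Then add the following pieces.
\begin{enumerate}
\item At $o$, splice into $\gamma_j$ a square pillow whose faces have vector areas $\pm(4\rho^2-y^2)e_3$. The arc enters at the positive face, the \emph{front}, and leaves from the negative face, the \emph{back}.
\item Along the edge $zv$, splice in the box
\[
\Pi_0=(ye_1,\ ye_2,\ zv).
\]
The arc enters at its \emph{bottom}, of vector area $-y^2e_3$, and leaves from its \emph{top}, of vector area $y^2e_3$.
\item A cube has three pairwise disjoint edges, one in each direction. Take the edge used in (2) as one of them. Along the other two, draw arcs joining opposite side faces of $\Pi_0$. Into these arcs, along $ye_1$ and $ye_2$ respectively, splice the long boxes
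\[
\Pi_1=\Big(ye_1,\ \frac\alpha ye_2,\ \zeta v\Big),\qquad\Pi_2=\Big(\frac\alpha ye_1,\ ye_2,\ \zeta v\Big).
\]
This puts each side face of $\Pi_0$ in contact with a face of $\Pi_1$ or $\Pi_2$.
\item The four faces at the ends of the long edges have vector areas $\pm y\zeta\,v\times e_1$ and $\pm y\zeta\,e_2\times v$. At a corner of each, splice a pillow into a short arc issuing from that corner. Its faces have vector areas $\pm\alpha\,v\times e_1$ or $\pm\alpha\,e_2\times v$, respectively, and the face of matching sign is put in contact with the end face.
\end{enumerate}

We always use the contacts in (3) and (4), except that those in (3) are dropped when $z\equiv0$. Apart from front, back, top and bottom, the clusters of a pump then have vector areas
\begin{equation}\label{eq:aux}
0,\qquad\pm2\rho\,\omega,\qquad\pm\alpha e_3,\qquad\pm\alpha\,\omega,\qquad\pm(\alpha+y\zeta)\,\omega,
\end{equation}
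where $\omega$ is $e_2\times v$ or $v\times e_1$. The second entry comes from $yz+\alpha\zeta/y=2\rho$. Only the last entry depends on $y$ and $z$.

Initially all pumps have $y^2=2\rho^2$ and $z=1$. Multiply all edges of a pump, except those equal to $zv$ or $v$, by a factor going from $1$ to $0$. Each vector area is multiplied by this factor or by its square, and the total area is $O(\alpha)$. So this deformation has length $O(\sqrt\alpha)$. At its end, the map differs from the original one only on a set that both send into the line $o+\RR v$. Linear interpolation between them has length zero. Thus the pumps can be installed, and later removed, with length $O(\sqrt\alpha)$.

\emph{Step 2: the cycle.}
Divide time into $O(\rho^{-2})$ intervals, on each of which every $\mu_j$ has total variation at most $\rho^2$. On such an interval $[t_0,t_1]$ we perform four motions.

\begin{enumerate}
\item[(a)] Run the given motion with $z=1$. In all pumps on $\gamma_j$, let
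\[
y^2=y_j(t)^2=2\rho^2+\mu_j(t)-\mu_j(t_0).
\]
The edges $(1-z)v$ have length zero, so all the pieces into which the arcs $\gamma_j$ were cut are contacts. Each back is in contact with its bottom, and their total vector area is $-4\rho^2e_3$. The top of a pump on $\gamma_j$ is joined to the front of the next pump, which lies on some $\gamma_l$ with $l\ge j$, through the tiles $T_{j+1},\dots,T_l$. This cluster has area
\[
y_j^2+(\mu_l-\mu_j)+(4\rho^2-y_l^2),
\]
which is constant. The clusters containing $T_1$ and $T_k$ have constant area for the same reason, since $\mu_k$ is constant.
\item[(b)] Freeze $t=t_1$, and lower $z$ from $1$ to $0$ with $y$ fixed.
\item[(c)] With $z=0$, return $y^2$ linearly to $2\rho^2$. Keep the contact between back and bottom, and join the top to the front of the \emph{same} pump, as follows. From the top, follow the outgoing arc until it has left the rectangle of splice (2). Run back alongside the rectangles of splices (2) and (1), and follow the incoming arc to the front. This arc misses the other contacts in use, and traverses only the edge $zv=0$. The two clusters have constant vector areas $\pm4\rho^2e_3$.
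\item[(d)] Raise $z$ from $0$ to $1$ with $y$ fixed.
\end{enumerate}
Motions (b)--(d) are stationary near $\partial D$, so they count as pauses. They fix the original tiles. In (b) and (d), front, back, top and bottom each have constant vector area. After (d), all pumps again have their initial parameters.

\emph{Step 3: the cost.}
Apply Lemma~\ref{lem:contact} to each of these motions. Only the clusters in \eqref{eq:aux} contribute. For a positive scalar $b$,
\[
\Big|\frac d{dt}\Phi(b\,\omega)\Big|\le\sqrt b\,\Big|\frac d{dt}\Phi(\omega)\Big|+\frac{|\dot b|}{2\sqrt b}\,|\omega|^{1/2}.
\]
The curves $\Phi(\omega)$ have finite length, independent of $\rho$ and $\alpha$, and $b=O(\alpha)$. So the first term contributes $O(\sqrt\alpha)$ in total. The second term occurs only for $b=\alpha+y\zeta$. In one cycle, $y\zeta=y^2(2\rho-yz)/\alpha$ has variation $O(\rho^3/\alpha)$, and there are $O(\rho^{-2})$ cycles. The total cost is therefore at most
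\[
C\sqrt\alpha+C\rho\,\alpha^{-3/2}.
\]
Let $\rho\to0$ and then $\alpha\to0$.
\end{proof}

\subsection{Proof of the distance formula}

The plan is to transfer the area of $f_0$ to a convex polytope, to deform the polytope, and to transfer the area to $f_1$. As in \cite{BHK,HBK}, the polytopes come from Minkowski's theorem \cite[Chapter~8]{Schneider}: nonzero vectors with distinct directions that span $\RR^3$ and sum to zero are the outward vector areas of the faces of a convex polytope, unique up to translation.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $q_k=q(f_k)$. Since $q(\cI)\subset\cQ$, we have $\dist\ge d_\cQ$. By Theorem~\ref{thm:relax}, it remains to show $\delta(f_0,f_1)\le d_\cQ(q_0,q_1)$. Scaling through the zero map gives $\delta(f_0,f_1)\le\|q_0\|+\|q_1\|$. So it suffices to consider a curve in $\cQ\setminus\{0\}$ from $q_0$ to $q_1$, of length $\ell$, and to show $\delta(f_0,f_1)\le\ell$.

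\emph{Step 1: discretization.}
Take a fine tiling with tiles $T_1,\dots,T_n$, $n\ge5$, and let $h_0,h_1$ be the tiled approximations of $f_0,f_1$. Their vector areas are nonzero and sum to zero. They also span $\RR^3$, because the normals of a closed immersed surface do.

For $q\in\cQ$, let $a_i$ be the integral of $q|q|$ over the triangle containing $T_i$. Then $\sum a_i=0$, and $\sum a_iw_i^2\to q|q|$ in $L^1$ as the tiling becomes fine. Since $\Phi$ is $\frac12$-H\"older, $\sum\Phi(a_i)w_i\to q$ in $L^2$. Apply this to the interior points of a fine partition of our curve, and join consecutive points by the finite dimensional case of Lemma~\ref{lem:cone}. We obtain a curve $a(t)=(a_i(t))_i$ with $\sum a_i(t)=0$, joining the vector areas of $h_0$ to those of $h_1$, such that
\begin{equation}\label{eq:discrete}
\int\Big(\sum_i\Big|\frac d{dt}\Phi(a_i)\Big|^2\Big)^{1/2}dt<\ell+\eps,\qquad\delta(f_k,h_k)<\eps\quad(k=0,1).
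\end{equation}

In the $C^1$ manifold $\{b\in\RR^{3n}\setminus\{0\}:\sum b_i|b_i|=0\}$, each set $\{b_i=0\}$ is a submanifold of codimension three. So we may assume that no $a_i(t)$ vanishes. We then replace $a(t)$ by a nearby polygon with the same endpoints and generic interior vertices. Failure to span $\RR^3$ has codimension $n-3\ge2$. Thus the $a_i(t)$ span $\RR^3$ for all $t$, and have distinct directions for all but finitely many $t$.

\emph{Step 2: the polytopes.}
Let $K(t)$ be the polytope with vector areas $a_i(t)$ whose lexicographically least vertex is $0$. These polytopes are uniformly bounded. Indeed, their volumes are bounded by the isoperimetric inequality, and every $\xi\in K(t)$ satisfies
\[
3\operatorname{vol}K(t)\ge\sum_i(a_i(t)\cdot\xi)_+\ge|\xi|/C .
\]
By the Tarski--Seidenberg theorem, $K(t)$ depends semialgebraically on $t$. So time splits into finitely many intervals, in the interior of which the combinatorial type is constant and the vertices are analytic \cite{BCR}. Halve these intervals and substitute $|t-t_0|=s^k$ at the exceptional endpoints, for suitable $k$. By Puiseux's theorem, the vertices become analytic on the closed intervals.

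Triangulating the faces, we obtain a finite sequence of motions of tiled spheres. In each of them, the tiles of the $i$th face have vector areas that are nonnegative multiples of $a_i(t)$ and add up to $a_i(t)$. We give these tiles, and also $T_i$, the label $i$.

\emph{Step 3: a path of tiled maps.}
Splice all these spheres into $M$ at one vertex, which we place at the origin. This requires a homotopy of $u$ and translations of $h_0,h_1$, which do not affect \eqref{eq:discrete}. We call the spheres and the original tiled surface the \emph{components}. Each component can be scaled about the origin independently of the others. With all spheres scaled to zero we recover $h_0$ or $h_1$.

Starting from $h_0$, scale the original component by $\cos\theta$ and the first sphere by $\sin\theta$, for $0\le\theta\le\pi/2$. Next run the motion of the first sphere. Pass to the second sphere by the same scaling, and continue in this way. At the end, pass from the last sphere to the original component, now in the position $h_1$.

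This is a finite concatenation of motions, which we denote by $h_t$, $t\in[0,1]$. The tiles with label $i$ always have a common direction. Their total vector area is $a_i(t)$, where $a$ has been reparametrized and is constant during the scalings.

\emph{Step 4: shortening the path.}
Choose disjoint closed discs $D_i\subset M$, such that $D_i$ contains the tiles with label $i$ in its interior. They are obtained by joining these tiles by disjoint arcs and thickening. Outside the discs, $N(h_t)=0$.

Choose positive multiples of rotations $S_i(t)$, continuous in $t$ and analytic during each motion, with $S_i(t)e_3=\Phi(a_i(t))$. On $D_i$, the path $S_i(t)^{-1}h_t$ is a concatenation of motions as in Proposition~\ref{prop:pump}, so it has cost zero. Let $g^i_s$ be a path of length less than $\eps'$ as in the definition of cost. After inserting pauses, we may use the same function $\tau$ for all $i$. Then
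\[
g_s=S_i(\tau(s))\,g^i_s\ \text{ on }D_i,\qquad g_s=h_{\tau(s)}\ \text{ elsewhere},
\]
is a path from $h_0$ to $h_1\circ\psi$, where $\psi$ is supported in the interiors of the $D_i$.

Initially $q(g^i)=e_3w_i$, so $\|q(g^i_s)-e_3w_i\|<\eps'$ for all $s$. On $D_i$ we have $q(g_s)=S_i(\tau(s))q(g^i_s)$. Therefore
\begin{equation}\label{eq:track}
\Big\|q(g_s)-\sum_i\Phi\big(a_i(\tau(s))\big)w_i\Big\|\le C\eps',
\end{equation}
and the product rule and \eqref{eq:discrete} give $L(g)\le\ell+\eps+C\eps'$. Here $C$ depends on the $S_i$ but not on $\eps'$.

At the final time, \eqref{eq:track} reads $\|q(h_1\circ\psi)-q(h_1)\|\le C\eps'$. The map $h_1$ is constant on the spheres, so on each $D_i$ it is a tiled map with the single tile $T_i$. Lemma~\ref{lem:reparam} gives $\delta(h_1\circ\psi,h_1)\le C\eps'$. Letting $\eps'\to0$, we get $\delta(h_0,h_1)\le\ell+\eps$, and so $\delta(f_0,f_1)\le\ell+3\eps$. This proves the distance formula.

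\emph{Step 5: the completion.}
By Step 1, the fields $\sum\Phi(a_i)w_i$, for fine tilings and generic $a$ with $\sum a_i=0$, are dense in $\cQ$. Join the vector areas of $h_0$ to such an $a$ by a generic polygon, and perform Steps 2--4 without the last scaling. By \eqref{eq:track}, the field is a limit of SRNFs of Lipschitz maps. By Theorem~\ref{thm:relax}, $q(\cI)$ is therefore dense in $\cQ$. Finally, $\cQ$ is closed in $L^2$, and $d_\cQ$ is equivalent to the $L^2$-distance by Lemma~\ref{lem:cone}.
\end{proof}

\subsection{The distance on shape space}\label{sec:shape}

Here $M$ may again have boundary. The \emph{area measure} $\mu_f$ is the image of the area form of $f$ under its Gauss map. Hartman, Bauer and Klassen \cite{HBK} proved that
\[
\inf_\psi\|q(f_0)-q(f_1\circ\psi)\|=\WFR(\mu_{f_0},\mu_{f_1}).
\]
The infimum is over orientation preserving diffeomorphisms, and $\WFR$ is the Wasserstein--Fisher--Rao distance between finite measures on $S^2$, normalized as in \cite{HBK}. Let $\overline{\dist}(f_0,f_1)$ be the infimum of $\dist(f_0,f_1\circ\psi)$ over those $\psi$ for which $f_1\circ\psi\in\cI$.

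\begin{cor}
Let $f_0,f_1\in\cI$ and $W=\WFR(\mu_{f_0},\mu_{f_1})$. If $\partial M\ne\emptyset$, then $\overline{\dist}(f_0,f_1)=W$. If $M$ is closed, then $W\le\overline{\dist}(f_0,f_1)\le6W$. In both cases, two shapes in $\cI$ are at geodesic distance zero if and only if they have the same area measure.
\end{cor}

\begin{proof}
Any two orientation preserving embeddings of a closed disc into the interior of $M$ are ambient isotopic. So every $\psi$ agrees, on a disc of almost full measure, with a diffeomorphism isotopic to the identity. Hence the first infimum does not change if we require $f_1\circ\psi\in\cI$. Now apply Theorems~\ref{thm:boundary} and~\ref{thm:closed} and Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Sphere eversion and non-existence of minimizing paths}\label{sec:eversion}

The boxes $\Pi_1$ and $\Pi_2$ have length of order $\alpha/\rho$, which tends to infinity. We close by showing that large surfaces cannot be avoided.

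\begin{cor}
Let $f\colon S^2\to\RR^3$ be the inclusion of the unit sphere. Then $\dist(f,-f)=0$. Every path of immersions from $f$ to $-f$ has positive length $L$, and passes through a surface of diameter at least
\[
\frac{8\pi}{3L(2\sqrt\pi+L)} .
\]
\end{cor}

\begin{proof}
The immersions $f$ and $-f$ are regularly homotopic \cite{SmaleImm}, and $q(-f)=q(f)$. So the first claim follows from Theorem~\ref{thm:closed}.

The signed volume $V=\frac13\int f_t\cdot N\,dx$ has first variation $\dot V=\int\partial_tf_t\cdot N\,dx$. Comparing this with the product rule gives
\[
2\dot V=\int f_t\cdot\dot N\,dx .
\]
Since $\int\dot N\,dx=0$, we may subtract any constant from $f_t$ in this formula. Together with $|\dot N|\le2|q||\dot q|$, this gives
\[
|\dot V|\le\operatorname{diam}(f_t(S^2))\,\|q\|\,\|\dot q\| .
\]
Along the path $\|q\|\le2\sqrt\pi+L$, and $V$ changes from $4\pi/3$ to $-4\pi/3$. Integrating in time proves the second claim.
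\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHH} M.~Bauer, N.~Charon, P.~Harms, and H.-W.~Hsieh. A numerical framework for elastic surface matching, comparison, and interpolation. \emph{Int. J. Comput. Vis.}, 129, 2021. arXiv:2006.11652.

\bibitem{BHK} M.~Bauer, E.~Hartman, and E.~Klassen. The square root normal field distance and unbalanced optimal transport. \emph{Appl. Math. Optim.}, 85, 2022. arXiv:2105.06510.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{Gromov} M.~Gromov. \emph{Partial Differential Relations}. Springer, 1986.

\bibitem{Guth} L.~Guth. Contraction of areas vs.\ topology of mappings. \emph{Geom. Funct. Anal.}, 23, 2013. arXiv:1211.1057.

\bibitem{HBK} E.~Hartman, M.~Bauer, and E.~Klassen. Square root normal fields for Lipschitz surfaces and the Wasserstein Fisher Rao metric. \emph{SIAM J. Math. Anal.}, 56, 2024. arXiv:2301.00284.

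\bibitem{JKKS} I.~H.~Jermyn, S.~Kurtek, E.~Klassen, and A.~Srivastava. Elastic shape matching of parameterized surfaces using square root normal fields. In \emph{European Conference on Computer Vision}, 2012.

\bibitem{KLMP} B.~Khesin, J.~Lenells, G.~Misio{\l}ek, and S.~C.~Preston. Geometry of diffeomorphism groups, complete integrability and geometric statistics. \emph{Geom. Funct. Anal.}, 23, 2013.

\bibitem{KM} E.~Klassen and P.~W.~Michor. Closed surfaces with different shapes that are indistinguishable by the SRNF. \emph{Arch. Math. (Brno)}, 56:107--114, 2020.

\bibitem{LXJS} H.~Laga, Q.~Xie, I.~H.~Jermyn, and A.~Srivastava. Numerical inversion of SRNF maps for elastic shape analysis of genus-zero surfaces. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 39, 2017. arXiv:1610.04531.

\bibitem{Lenells} J.~Lenells. The Hunter--Saxton equation describes the geodesic flow on a sphere. \emph{J. Geom. Phys.}, 57, 2007.

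\bibitem{Moser} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{Neural} A.~Nizamani, H.~Laga, G.~Wang, F.~Boussaid, M.~Bennamoun, and A.~Srivastava. NeuralSRNF: Neural square root normal fields for the statistical shape analysis and generation of nonrigid 3D and 4D objects. arXiv:2609.27728, 2026.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{SmaleImm} S.~Smale. A classification of immersions of the two-sphere. \emph{Trans. Amer. Math. Soc.}, 90:281--290, 1959.

\bibitem{SmaleDiff} S.~Smale. Diffeomorphisms of the 2-sphere. \emph{Proc. Amer. Math. Soc.}, 10:621--626, 1959.

\bibitem{SKJJ} A.~Srivastava, E.~Klassen, S.~H.~Joshi, and I.~H.~Jermyn. Shape analysis of elastic curves in Euclidean spaces. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 33, 2011.

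\bibitem{SBPLK} Z.~Su, M.~Bauer, S.~C.~Preston, H.~Laga, and E.~Klassen. Shape analysis of surfaces using general elastic metrics. \emph{J. Math. Imaging Vision}, 62, 2020. arXiv:1910.02045.

\bibitem{Younes} L.~Younes. Computable elastic distances between shapes. \emph{SIAM J. Appl. Math.}, 58, 1998.

\end{thebibliography}

\end{document}
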